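\documentclass[prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\bDel}{\bm{\Delta}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Quantized transport of solitons by spin-orbit coupling at arbitrarily large numbers of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that helicoidal spin-orbit coupling sliding over an optical lattice can pump bright solitons with arbitrarily large numbers of atoms. The arrest of transport known for condensates with equal interactions is removed by any excess of inter-component over intra-component attraction, provided the lattice depth is below an explicit threshold. The admissible sliding velocity and the bound on the quantization error do not depend on the number of atoms. For a suitably prepared soliton the error is exponentially small in the inverse velocity. For equal interactions and strong Zeeman splitting we find the numbers of atoms that bound the domains of transport and arrest. If the interactions select a spin axis inclined to the rotation axis of the helicoid, solitons are pumped without any Zeeman field, although all Chern numbers vanish. The results hold for the full time-dependent one-dimensional Gross-Pitaevskii equation.
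\end{abstract}

\maketitle

\paragraph{Introduction.} In a Thouless pump~\cite{Thouless,Citro}, slow cyclic modulation of a lattice shifts a wavepacket by a whole number of periods. Solitons can be pumped too~\cite{Jurgensen2021}, and at weak nonlinearity they follow the Wannier center of a linear band~\cite{Jurgensen2022,Mostaan}. Strong nonlinearity typically stops them. This happens in waveguide arrays~\cite{Jurgensen2021} and in scalar and two-component Bose-Einstein condensates (BECs)~\cite{Fu,Lyu}. In a recent cold-atom experiment, fast driving extended the pumping over a finite additional range of interactions~\cite{Li}. Tailored nonlinearities can also produce pumping that the linear bands do not predict~\cite{Tao1,Tao2,Jiang}. The theory of these effects rests on simulations, band projections, and effective-particle approximations.

Kartashov, Konotop, and Zezyulin~\cite{KKZ} have proposed a pump whose moving element is a gauge field: a helicoidal spin-orbit coupling (SOC) slides over a static optical lattice (OL). Their simulations, performed for equal inter- and intra-component interactions, show quantized transport of solitons with two limitations. For attractive interactions it occurs in a bounded interval of the number of atoms $N$, beyond which it becomes unstable and is then arrested. It also requires a longitudinal Zeeman field. The first limitation may seem inherent to the mechanism. A moving scalar potential can carry even a very narrow soliton~\cite{AbouSalem}. A one-dimensional gauge field, however, can be removed by a local spin rotation~\cite{KK2017,KKMS}. It then acts only through the Zeeman energy, which at large $N$ is negligible compared with the binding energy.

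In this Letter, we show that both limitations can be lifted by making the interaction constants unequal. The spin-dependent part of the interactions grows with $N$ at the same rate as the binding energy. It converts the SOC into a sliding potential whose depth remains finite as $N\to\infty$. We compute this potential and find a necessary and sufficient condition for its minima to move smoothly through the OL. We then prove that under this condition the exact dynamics is quantized for all sufficiently large $N$. The proof also covers the model of Ref.~\cite{KKZ} in a strong Zeeman field. Rigorous results exist on adiabatic evolution in nonlinear Schr\"odinger equations~\cite{Sparber,Gang,Bachmann} and on narrow solitons in scalar potentials~\cite{FGJS,Holmer,AbouSalem}. We are not aware of earlier error bounds for a soliton pump that are uniform in the strength of the nonlinearity.

\paragraph{The model.} An attractive two-component BEC is described by the Gross-Pitaevskii equation (GPE)
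\begin{align}
\label{GPE}
i\partial_t\bPsi=H\bPsi-\rho\bPsi+(\Gamma\bs)\cdot\bsig\,\bPsi,
\qquad \rho=\bPsi^\dag\bPsi,\quad \bs=\bPsi^\dag\bsig\bPsi,
\end{align}
with the Hamiltonian and the units of Ref.~\cite{KKZ}:
\begin{align}
\label{H}
H=\frac12\left[i\partial_x-A(x-\tau)\right]^2+\frac12\bDel\cdot\bsig+V(x),\qquad \tau=vt .
\end{align}
Here $A(x)=\alpha\,\bsig\cdot\bn(x)$ with $\bn(x)=(\cos 2qx,\sin 2qx,0)$, the OL is $V(x)=V_0\cos 2px$, and $\bDel=(\Delta_1,0,\Delta_3)$ is the Zeeman field. We take $\alpha,V_0>0$ and positive integers $p,q$. One cycle lasts $T=\pi/v$. With $(\mathbf f,\mathbf g)=\int\mathbf f^\dag\mathbf g\,dx$, the number of atoms is $N=(\bPsi,\bPsi)$, the center of mass is $x_c=(\bPsi,x\bPsi)/N$, and its displacement is $\delta x_c(t)=x_c(t)-x_c(0)$.

The constant $3\times3$ matrix $\Gamma$ describes spin-dependent interactions. In Ref.~\cite{KKZ} it is zero. We write $\bDel=\bDel^0-h(N/2)^2\bb$, where $\bb$ is the unit vector along the soliton pseudospin, and study two cases at fixed $\bDel^0$ and $h$.

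\emph{Easy plane} (P): $\Gamma=\mathrm{diag}(0,0,\gamma)$ with $\gamma>0$, $h=0$, and $\Delta_1\neq0$. This is an ordinary mixture with interaction constants $g_{11}=g_{22}=-(1-\gamma)$ and $g_{12}=-(1+\gamma)$. No coefficient of the GPE depends on $N$. The pseudospin $\bb=(\cos\phi,\sin\phi,0)$ is free to rotate.

\emph{Easy axis} (A): $\bb=(b_1,0,b_3)$ is fixed, $b_1\ne0$, and $\Gamma=\gamma(1-\bb\bb^T)$, with $\gamma,h\ge0$ and $\gamma+h>0$. In the eigenbasis of $\bb\cdot\bsig$ one has $g_{11}=g_{22}=-1$ and $g_{12}=-(1-2\gamma)$. The choice $\gamma=0$ gives the attractive model of Ref.~\cite{KKZ}. In case A there is no angle $\phi$, and all terms containing it are to be omitted below.

\paragraph{Effective potential.} Let $\epsilon=2/N$ and $Q(y)=\sech y$. Let $\chi$ be a unit spinor polarized along $(1,0,0)$ in case P and along $\bb$ in case A. States close to a soliton have the exact representation
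\begin{align}
\label{coord}
\bPsi=\epsilon^{-1}e^{i\theta-i\phi\sigma_3/2}u(y),\qquad
u=\beta Q\chi+\epsilon w,\qquad y=\frac{x-X}{\epsilon}.
\end{align}
The factor $\beta$ fixes the norm. The spinor $w(y)$ contains all deformations and radiation, and obeys the orthogonality conditions given in Appendix A. We use the coordinates $z=(X,\phi,w)$ with the norm $|z|^2=X^2+\phi^2+\|w\|_{H^1}^2$, where $\|w\|^2_{H^1}=\int(|w|^2+|w'|^2)dy$.

In Appendix A we show that the energy per atom, less a constant, has a limit as $N\to\infty$. The minimum of this limit over $w$ is
\begin{align}
\label{U}
U=V(X)+\frac12\bDel^0\cdot\bb+\frac{K\alpha^2}{2}\left\{1-[\bb\cdot\bn(X-\tau)]^2\right\},
\end{align}
where
\begin{align}
\label{K}
K(\gamma,h)=1-2\int Q'L_\perp^{-1}Q'\,dy,\qquad
L_\perp=-\partial_y^2+1+2h-(2-4\gamma)Q^2 .
\end{align}
The last term of Eq.~(\ref{U}) has a simple meaning. The part of the gauge field parallel to $\bb$ is compensated at no cost by a phase gradient. The perpendicular part can be compensated only by twisting the pseudospin across the soliton, and the anisotropy resists the twist. The coefficient $K$ is the fraction of the corresponding energy that remains. It increases strictly with $\gamma$ and $h$, with $K(0,0)=0$ and $K<1$. In particular,
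\begin{align}
\label{Kgamma}
K(\gamma,0)&=\sum_{l=2,4,\ldots}\frac{16\gamma(2l+1)}{\lambda_l(\lambda_l-2)(\lambda_l-2+4\gamma)}>\frac{5\gamma}{6(1+\gamma)},\qquad \lambda_l=l(l+1),
\\
\label{Kh}
K(0,h)&=\frac{\pi h}{2}\int_{-\infty}^\infty\frac{\sech^2(\pi k/2)}{k^2+1+2h}\,dk .
\end{align}

Set $\kappa=K\alpha^2$ in case P and $\kappa=K\alpha^2b_1^2$ in case A. Introduce $\ell_1=X$, $\ell_2=\tau-X+\phi/(2q)$, and $\ell_3=-\phi/(2q)$. After constant shifts of these variables and of the energy,
\begin{align}
\label{chain}
U=-\sum_j\frac{a_j}{k_j}\cos k_j\ell_j,\qquad \sum_j\ell_j=\tau+\mathrm{const},
\end{align}
with $(a_1,k_1)=(2pV_0,2p)$, $(a_2,k_2)=(q\kappa,4q)$, and $(a_3,k_3)=(q|\Delta_1|,2q)$. This is the energy of a slowly stretched chain whose links are the OL, the SOC, and the Zeeman field. The third link is absent in case A. An effective particle in two sinusoidal potentials was used for a scalar pump in Ref.~\cite{Fu}. The following lemma determines which link of the chain gives way.

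\medskip\noindent\textbf{Lemma.} \emph{The potential (\ref{chain}) has a continuous branch of nondegenerate local minima defined for all $\tau$ if and only if one link, labeled $*$, satisfies}
\begin{align}
\label{slip}
a_*<a_j\quad\text{for all } j\ne *,\qquad\text{and}\qquad \frac{1}{a_*k_*}>\sum_{j\neq*}\frac1{a_jk_j}.
\end{align}
\emph{The branch is then analytic. When $\tau$ increases by $2\pi/k_*$, so does $\ell_*$, while the other $\ell_j$ return to their initial values.}

\smallskip\noindent\emph{Proof.} At a critical point all links carry the same force $F=a_j\sin k_j\ell_j$. Their stiffnesses are $G_j=a_jk_j\cos k_j\ell_j$. The second variation is $\sum G_j\,\delta\ell_j^2$, restricted to $\sum\delta\ell_j=0$. It cannot be positive definite if two stiffnesses are nonpositive. If $G_j>0$ for all $j\neq*$, it is positive definite exactly when $D=1+G_*\sum_{j\ne*}G_j^{-1}>0$.

Assume (\ref{slip}). Use $\ell_*$ as a parameter and put $k_j\ell_j=\arcsin(F/a_j)$ for $j\neq*$. Then $G_j>0$ and
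\[
\frac{|G_*|}{G_j}=\frac{k_*}{k_j}\left(\frac{a_*^2-F^2}{a_j^2-F^2}\right)^{1/2}\le\frac{a_*k_*}{a_jk_j}.
\]
Hence $d\tau/d\ell_*=D$ is bounded below by a positive constant, which gives the required branch.

Conversely, on any such branch some $\ell_*$ runs through a full period, because $\tau$ is unbounded. Where $|F|=a_*$ we have $G_*=0$. The other stiffnesses must be positive there, so $a_j>a_*$. Where $\cos k_*\ell_*=-1$ we have $F=0$ and $G_j=a_jk_j$ for $j\ne*$. There $D>0$ is the second inequality in (\ref{slip}). \hfill$\square$

\paragraph{Transport of solitons.} The lemma concerns only the static limit $N=\infty$. Our main result extends it to the dynamics of Eq.~(\ref{GPE}) at finite $N$ and $v$.

\medskip\noindent\textbf{Theorem.} \emph{In case P or A, let (\ref{slip}) hold for one of the links. Put $m=1$ if this link is the OL, and $m=0$ otherwise. There exist positive constants $N_0$, $v_0$, $c$, $C$ such that the following holds for all $N\ge N_0$ and all $0<v\le v_0$.}

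\emph{(i) The GPE with frozen $\tau$ has a smooth family of stationary solitons $\bpsi_\tau$ with $N$ atoms and coordinates $z_\tau$. Up to the phase, they are strict local minima of the energy at fixed $N$ and satisfy $\bpsi_{\tau+\pi}(x)=\bpsi_\tau(x-m\pi)$. Their $X$ and $\phi$ lie within $C/N$ of the branch given by the lemma.}

\emph{(ii) Let $\bPsi(0)$ have $N$ atoms, a finite second moment, and $|z(0)-z_0|\le v$; for example, $\bPsi(0)=\bpsi_0$. Then for all integers $0\le n\le c\ln(1/v)$,}
\begin{align}
\label{main}
|\delta x_c(nT)-nm\pi|+\max_{0\le t\le nT}|z(t)-z_{vt}|\le Cv\,e^{Cn}.
\end{align}

\emph{(iii) There is an initial state with $N$ atoms and $|z(0)-z_0|\le Cv$ such that for all integers $0\le n\le c/v$,}
\begin{align}
\label{expo}
|X(nT)-X(0)-nm\pi|+\|w(nT)-w(0)\|_{H^1}\le Ce^{-c/v}.
\end{align}
\emph{The same constants serve for any compact set of parameters on which the hypotheses hold.}
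\medskip

The proof is given in Appendices B and C. Part (ii) corresponds to the protocol of Ref.~\cite{KKZ}, in which the SOC starts to slide abruptly. Part (iii) describes a soliton that is already adapted to the motion. It recovers its shape after each cycle with exponential accuracy. Since $v_0$, $c$, and $C$ are independent of $N$, heavier solitons do not require slower driving. The integer $m$ is the winding number of $X$ along the soliton family, and no gap between linear bands is needed. For $m=1$ the proof applies unchanged with $T/p$ and $\pi/p$ in place of $T$ and $\pi$, which accounts for steps of the kind seen at $T/3$ in Ref.~\cite{KKZ}.

In case P, condition (\ref{slip}) for the OL reads
\begin{align}
\label{Vc}
V_0<V_c=\min\left\{\frac{q\kappa}{2p},\ \frac{q|\Delta_1|}{2p},\ \frac{q^2}{p^2}\,\frac{\kappa|\Delta_1|}{|\Delta_1|+2\kappa}\right\},\qquad \kappa=\alpha^2K(\gamma,0).
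\end{align}
By Eq.~(\ref{Kgamma}), $V_c>0$ for every $\gamma>0$. Thus \emph{one and the same pump, run at one and the same velocity, transports solitons with any $N\ge N_0$ by $\pi$ per cycle.} As an example, take $\alpha=6$, $\Delta_1=4$, $(p,q)=(2,3)$, and purely inter-component attraction, $\gamma=1$. Then $\kappa>15$ and $V_c=3$. As $\gamma\to0$ the threshold vanishes linearly, consistent with the arrest found for equal interactions.

\paragraph{Role of the Zeeman field.} In case A the theorem gives
\begin{align}
\label{caseA}
m=1\quad\text{if}\quad \frac{\kappa}{V_0}>\max\left\{\frac{2p}{q},\frac{p^2}{q^2}\right\},
\qquad
m=0\quad\text{if}\quad \frac{\kappa}{V_0}<\min\left\{\frac{2p}{q},\frac{p^2}{q^2}\right\}.
\end{align}

Consider first equal interactions, $\gamma=0$, and a field of magnitude $\Delta=|\bDel|$. Taking $\bDel^0=0$, $\bb=-\bDel/\Delta$, and $h=4\Delta/N^2$, we obtain
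\begin{align}
\label{kappaN}
\kappa(N)=\alpha^2\frac{\Delta_1^2}{\Delta^2}\,K\!\left(0,\frac{4\Delta}{N^2}\right).
\end{align}
By Eq.~(\ref{Kh}), this function decreases from $\alpha^2\Delta_1^2/\Delta^2$ to zero, and it decays as $N^{-2}$. Suppose its initial value satisfies the first inequality in (\ref{caseA}). The two bounds are then reached at two numbers of atoms $N_-\le N_+$, both proportional to $\sqrt\Delta$ for a fixed direction of the field. Solitons are pumped for $N<N_-$ and arrested for $N>N_+$. More precisely, the theorem proves this for all sufficiently large $\Delta$ when $N/N_-$ stays in a compact subset of $(0,1)$, or $N/N_+$ in a compact subset of $(1,\infty)$.

For $N_-<N<N_+$, the lemma shows that no nondegenerate minimum of $U$ can be followed for all $\tau$. This window closes exactly when $p=2q$. We make no claim about the dynamics inside it. The order of the three domains matches the sequence of transport, instability, and arrest in Ref.~\cite{KKZ}. The comparison is only qualitative, since those simulations have $N\sim1$.

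Now let $\gamma>0$ and switch the field off, $\bDel=0$. Then $H(\tau)=e^{iq\tau\sigma_3}H(0)e^{-iq\tau\sigma_3}$, as noted in Ref.~\cite{KKZ}. A uniform spin rotation does not move Wannier centers, so every isolated group of bands has zero Chern number. Nevertheless, $\kappa=\alpha^2b_1^2K(\gamma,0)>0$, and the first inequality in (\ref{caseA}) yields quantized transport for all $N\ge N_0$. For example, $b_1=1$, $\gamma=1/2$, and $\alpha=6$ give $\kappa>10$. At $(p,q)=(2,3)$ solitons are then pumped for all $V_0\le7.5$, including the depth $V_0=6$ used in Ref.~\cite{KKZ}. Pumping with trivial linear bands was found earlier in numerical studies of other models~\cite{Tao1,Tao2}. Here it is proved for interactions that are uniform in space and constant in time.

\emph{To conclude}, sliding SOC can pump solitons with no upper bound on the number of atoms, with a quantization error controlled uniformly in that number, and, for an easy axis, with no Zeeman field. The theorem concerns attractive condensates. It does not cover small-amplitude solitons or solitons in finite gaps, and we have not evaluated $N_0$ and $v_0$. Large $N$ means that the soliton is narrow on the scales of the OL and the SOC. In an experiment it must still be wider than the transverse confinement for Eq.~(\ref{GPE}) to apply, which favors lattices with long periods.

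\section*{End Matter}

Below, $\langle f,g\rangle=\mathrm{Re}\int f^\dag g\,dy$. A prime denotes $\partial_y$, a dot denotes $d/dt$, and $\dd$ is the differential with respect to $z$. Estimates are made for $w$ in a fixed bounded subset of $H^1$ and for small $\epsilon$ and $v$. All constants, including those implied by $O(\cdot)$, are independent of $\epsilon$, $v$, and $\tau$.

\paragraph{Appendix A: The energy.} We use the standard symplectically orthogonal decomposition~\cite{Weinstein,FGJS}. Let $\cW$ be the real space of $w\in H^1(\mathbb R,\mathbb C^2)$ orthogonal to $Q\chi$, $iQ\chi$, $yQ\chi$ and, in case P, to $i\sigma_3Q\chi$. The normalization $\langle u,u\rangle=2$ gives $\beta=(1-\epsilon^2\langle w,w\rangle/2)^{1/2}$. The parameters $\theta$, $X$, $\phi$ are fixed by the orthogonality of $u$ to $(iQ\chi,\,yQ\chi,\,i\sigma_3Q\chi)$. The matrix of products of these vectors with the generators $(iu,\,u',\,i\sigma_3u)$ is
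\begin{align}
\label{jac}
\mathrm{diag}(2,-1,2)+O(\epsilon).
\end{align}
By the implicit function theorem, Eq.~(\ref{coord}) therefore defines local coordinates, which can be continued along a trajectory as long as $w$ stays bounded.

The energy is $E=(\bPsi,H\bPsi)+\frac12\int(\bs\cdot\Gamma\bs-\rho^2)dx$. Up to a constant, $\cE=E/N$ equals
\begin{align}
\label{energy}
\cE(z,\tau)&=\frac{\cF(u)-\cF(Q\chi)}{2\epsilon^2}+\frac{1}{2\epsilon}\,\mathrm{Im}\!\int u^\dag\tilde Au'\,dy
+\frac12\int u^\dag\left(\frac{\alpha^2}{2}+V+\frac12\bDel^0\cdot\tilde\bsig\right)u\,dy,
\\
\cF(u)&=\frac12\int\left[|u'|^2+\rho-\rho^2+\bs\cdot\Gamma\bs+h(\rho-\bb\cdot\bs)\right]dy .\nonumber
\end{align}
Here $\rho$ and $\bs$ are computed from $u$, the coefficients are taken at $x=X+\epsilon y$, and a tilde denotes the conjugation $\tilde A=e^{i\phi\sigma_3/2}Ae^{-i\phi\sigma_3/2}$.

The negative powers of $\epsilon$ cancel. In the first term, $\cF$ is a quartic polynomial with critical point $Q\chi$, because $Q''=Q-2Q^3$ and $\Gamma\bb=0$, and
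\[
u-Q\chi=\epsilon w-\frac{\epsilon^2\langle w,w\rangle}{2(1+\beta)}Q\chi .
\]
In the second term, $QQ'\chi^\dag\tilde A\chi$ is real. Every remaining contribution of $\tilde A$ or $V$ either carries a factor $\epsilon$ or contains $Q$ or $Q'$. In the latter case, replacing $X+\epsilon y$ by $X$ costs $O(\epsilon)$. After an integration by parts we obtain $\cE=\cE_\infty+O(\epsilon)$, where
\begin{align}
\label{Einf}
\cE_\infty=V(X)+\frac12\bDel^0\cdot\bb+\frac{\alpha^2}{2}+\frac14\langle w,\mathbb Lw\rangle+\mathrm{Im}\!\int Q'w^\dag\tilde A(X-\tau)\chi\,dy .
\end{align}
All terms are built from bounded multilinear forms in $w$, the function $\beta$, and trigonometric polynomials in $X$, $\phi$, $\tau$. They extend holomorphically to a complex neighborhood whose size is independent of $\epsilon$, and the estimate holds there. It thus holds for derivatives of any fixed order as well.

To specify $\mathbb L$, write $w=(f_1+if_2)\chi+(g_1+ig_2)\chi_\perp$ with real $f_j,g_j$ and a unit spinor $\chi_\perp$ orthogonal to $\chi$. In case P we take $\chi_\perp=\sigma_3\chi$. Let $L_+=-\partial_y^2+1-6Q^2$ and $L_-=-\partial_y^2+1-2Q^2$. Expansion of $\cF$ shows that on $(f_1,f_2,g_1,g_2)$
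\[
\mathbb L=\mathrm{diag}(L_+,L_-,L_\perp,L_\perp)\ \text{ in case A},\qquad
\mathbb L=\mathrm{diag}(L_+,L_-,L_\perp,L_-)\ \text{ in case P}.
\]
It is known~\cite{Weinstein} that $\langle f,L_+f\rangle\ge c\|f\|_{H^1}^2$ for $f\perp Q,yQ$. The operator $L_-$ has the isolated ground state $Q$ with eigenvalue zero, so it obeys the same bound for $f\perp Q$. The operator $L_\perp=L_-+4\gamma Q^2+2h$ obeys it without constraints, since $\gamma+h>0$. Hence $\mathbb L$ is coercive on $\cW$.

Write $\tilde A\chi=a_\parallel\chi+a_\perp\chi_\perp$, so that $a_\parallel=\alpha\,\bb\cdot\bn$ and $|a_\perp|^2=\alpha^2-a_\parallel^2$. In case P the number $a_\perp$ is imaginary, because $\sigma_2\chi=-i\chi_\perp$. The last term of Eq.~(\ref{Einf}) equals
\[
\int Q'\left(-a_\parallel f_2+g_1\,\mathrm{Im}\,a_\perp-g_2\,\mathrm{Re}\,a_\perp\right)dy .
\]
Since $L_-(yQ)=-2Q'$, the minimizer $w_*\in\cW$ has $f_1=0$, $f_2=-a_\parallel yQ$, and $g_1+ig_2=2ia_\perp L_\perp^{-1}Q'$. At $w_*$ the last three terms of Eq.~(\ref{Einf}) add up to
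\[
\frac{\alpha^2}{2}-\frac{a_\parallel^2}{2}-|a_\perp|^2\langle Q',L_\perp^{-1}Q'\rangle=\frac K2|a_\perp|^2 .
\]
This proves Eqs.~(\ref{U}) and (\ref{K}), and shows that
\begin{align}
\label{square}
\cE_\infty=U+\frac14\langle w-w_*,\mathbb L(w-w_*)\rangle .
\end{align}

The quantity $\langle Q',L_\perp^{-1}Q'\rangle=\max_g[2\langle Q',g\rangle-\langle g,L_\perp g\rangle]$ is positive and decreases strictly with $\gamma$ and $h$. At $\gamma=h=0$ the maximum is $1/2$, attained at $g=-yQ/2$. This gives the stated bounds and monotonicity of $K$.

For $h=0$ we use the functions $\varphi_l=Q\,(dP_l/d\varsigma)$ with $\varsigma=\tanh y$, where $P_l$ are the Legendre polynomials and $l\ge1$. They satisfy $(1-\partial_y^2)\varphi_l=\lambda_lQ^2\varphi_l$ and form an orthogonal basis of $H^1$. Moreover, $\int Q^2\varphi_l^2dy=2\lambda_l/(2l+1)$ and $\int Q'\varphi_l\,dy=-1-(-1)^l$. Therefore
\[
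\langle Q',L_\perp^{-1}Q'\rangle=\sum_{l=2,4,\ldots}\frac{2(2l+1)}{\lambda_l(\lambda_l-2+4\gamma)} .
\]
Subtracting this from its value $1/2$ at $\gamma=0$ and multiplying by two gives Eq.~(\ref{Kgamma}). The lower bound there is the first term of the series.

For $\gamma=0$, let $Y=\partial_y+\tanh y$. Then $L_-=Y^\dag Y$, $YY^\dag=1-\partial_y^2$, and $Q'=-Y^\dag Q/2$. The identity $Y(Y^\dag Y+2h)^{-1}Y^\dag=1-2h(YY^\dag+2h)^{-1}$ yields $K=h\langle Q,(1+2h-\partial_y^2)^{-1}Q\rangle$. This is Eq.~(\ref{Kh}), since the Fourier transform of $Q$ is $\pi\sech(\pi k/2)$.

\paragraph{Appendix B: Exact equations of motion.} A local unitary spin rotation removes the first derivative from Eq.~(\ref{GPE}) and leaves a cubic Schr\"odinger system with smooth bounded coefficients. By the standard theory~\cite{Cazenave}, solutions exist as long as their $H^1$ norm is bounded. They depend continuously on the data in $H^1$, and preserve $H^2$ regularity and finiteness of the second moment. We calculate with $H^2$ solutions, for which $\dot w\in L^2$. The final estimates pass to $H^1$ data by continuity.

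A variation $\zeta=(\zeta_X,\zeta_\phi,\zeta_w)$ changes $\bPsi$ by the prefactor in Eq.~(\ref{coord}) times
\[
D_\zeta u=-\epsilon^{-1}\zeta_Xu'-\tfrac i2\zeta_\phi\sigma_3u+\epsilon\zeta_w+\dd\beta[\zeta_w]\,Q\chi .
\]
The GPE states that $\delta E=2\,\mathrm{Re}(i\partial_t\bPsi,\delta\bPsi)$. Since $\langle u,D_\zeta u\rangle=0$, the phase $\theta$ drops out, and
\begin{align}
\label{eom}
\Omega_z(\dot z,\zeta)=\dd\cE(z,vt)[\zeta],\qquad \Omega_z(\xi,\zeta)=\langle iD_\xi u,D_\zeta u\rangle .
\end{align}
For $H^2$ solutions this also holds with $\zeta_w\in L^2$, in particular for $\zeta=\dot z$. Using $\langle u',\sigma_3u\rangle=0$ and $\cW\perp iQ\chi$, we find that the antisymmetric form $\Omega$ is exactly
\begin{align}
\label{Omega}
\Omega_z(\xi,\zeta)=\xi_X\dd\cP[\zeta_w]-\zeta_X\dd\cP[\xi_w]+\xi_\phi\dd\cS[\zeta_w]-\zeta_\phi\dd\cS[\xi_w]+\epsilon^2\langle i\xi_w,\zeta_w\rangle,
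\end{align}
where
\[
\cP=\frac{\langle-iu',u\rangle}{2\epsilon}=\beta\langle-iQ'\chi,w\rangle+\frac\epsilon2\langle-iw',w\rangle,
\qquad
\cS=\frac{\langle u,\sigma_3u\rangle}{4}=\frac{\epsilon\beta}{2}\langle\sigma_3Q\chi,w\rangle+\frac{\epsilon^2}{4}\langle w,\sigma_3w\rangle .
\]
Like $\cE$, the functions $\cP$ and $\cS/\epsilon$ are holomorphic with uniform bounds. The form $\Omega$ degenerates as $\epsilon\to0$, but we will never need its inverse. This is why the estimates are uniform in $N$.

Take $\zeta=(0,0,iyQ\chi)$ and, in case P, also $\zeta=(0,0,\sigma_3Q\chi)$. Both spinors belong to $\cW$. For both, the last term of Eq.~(\ref{Omega}) vanishes by the orthogonality conditions on $\xi_w$. Equation~(\ref{eom}) then becomes
\begin{align}
\label{mod}
M(w)\begin{pmatrix}\dot X\\ \epsilon\dot\phi\end{pmatrix}
=\begin{pmatrix}\dd\cE[iyQ\chi]\\ \dd\cE[\sigma_3Q\chi]\end{pmatrix},\qquad M(w)=1+O(\epsilon),
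\end{align}
with a uniformly Lipschitz matrix $M$. This controls the seminorm $[\dot z]$, defined by $[\xi]=|\xi_X|+\epsilon|\xi_\phi|$.

We also need an approximate primitive of $\Omega_z(\cdot,\zeta)$. For a base point $\bar z=(\bar X,\bar\phi,\bar w)$ put
\begin{align*}
B(z;\bar z,\zeta)={}&(X-\bar X)\,\dd\cP(\bar w)[\zeta_w]-\zeta_X\{\cP(w)-\cP(\bar w)\}
\\
&+(\phi-\bar\phi)\,\dd\cS(\bar w)[\zeta_w]-\zeta_\phi\{\cS(w)-\cS(\bar w)\}+\epsilon^2\langle i(w-\bar w),\zeta_w\rangle .
\end{align*}
The expressions $\dd B[\xi]$ and $\Omega_z(\xi,\zeta)$ differ only in the coefficients of $\xi_X$ and $\xi_\phi$, which are evaluated at $\bar w$ and at $w$, respectively. Hence
\begin{align}
\label{B}
|B|\le C|\zeta|\,|z-\bar z|,\qquad
\left|\dd B[\xi]-\Omega_z(\xi,\zeta)\right|\le C|\zeta|\,|z-\bar z|\,[\xi].
\end{align}
No norm of $\xi_w$ enters the second bound.

\paragraph{Appendix C: Proof of the theorem.}

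\emph{Step 1: Stationary solitons.} By the lemma and Eq.~(\ref{square}), $\cE_\infty$ has an analytic branch of critical points with a coercive Hessian. Under $\tau\to\tau+\pi$ the branch is shifted by $m\pi$ in $X$ and by a multiple of $2\pi$ in $\phi$. This shift is an exact symmetry of $\cE$ and $\Omega$, so all bounds are uniform in $\tau$. Since $\cE=\cE_\infty+O(\epsilon)$, the implicit function theorem gives a locally unique critical point $z_\tau$ of $\cE$ within $O(\epsilon)$ of the branch. It is analytic in $\tau$, has a uniformly coercive Hessian, and by uniqueness has the same periodicity.

Stationarity in $w$ gives the stationary GPE with additional Lagrange terms along $iQ\chi$, $yQ\chi$, and $i\sigma_3Q\chi$. In particular, $u\in H^2$. Stationarity in $\theta$, $X$, $\phi$ and the invertibility of the matrix (\ref{jac}) force these terms to vanish. This proves (i). The chemical potential lies below the spectrum of $H$ by at least $\epsilon^{-2}[1/2+O(\epsilon)]$, so $\bpsi_\tau$ decays exponentially.

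\emph{Step 2: The moving soliton.} We construct an almost exact solution of Eq.~(\ref{eom}) by an optimally truncated iteration, following the idea of Neishtadt~\cite{Neishtadt,MacKay}. There is a uniform $r>0$ with the following property. For $|\mathrm{Im}\,\tau|\le2r$ and any small linear functional $f$, the equation $\dd\cE(z,\tau)=f$ has a unique solution $z=Z(f,\tau)$ near $z_\tau$, and $Z$ is holomorphic and uniformly Lipschitz. Starting from $z^{(0)}=z_\tau$, define
\[
z^{(j+1)}=Z\left(v\,\Omega_{z^{(j)}}(\partial_\tau z^{(j)},\cdot),\ \tau\right).
\]
Let $d_j$ be the supremum of $|z^{(j+1)}-z^{(j)}|$ in the strip $|\mathrm{Im}\,\tau|\le r-jr_1$. Suppose the iterates stay in a fixed small neighborhood of $z_\tau$, and their $\tau$ derivatives stay within distance one of $\partial_\tau z_\tau$. Then Cauchy's inequality gives, with a uniform constant $C_0$,
\[
d_0\le C_0v,\qquad d_j\le C_0v\,(1+1/r_1)\,d_{j-1}.
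\]
Choose $r_1=4C_0v\le1$. Then $d_j\le d_{j-1}/2$. The iterates move in total by at most $2C_0v$, and their derivatives by at most $2C_0v/r_1=1/2$. The supposition therefore holds by induction.

Stop at $J=\lfloor r/(2r_1)\rfloor$ and set $\bar z_\tau=z^{(J)}$. This curve is real for real $\tau$, has the periodicity of $z_\tau$, and satisfies $|\bar z_\tau-z_\tau|\le Cv$. Its first two derivatives are uniformly bounded on the real axis. Its residual is
\[
R=\dd\cE(\bar z,\tau)-v\,\Omega_{\bar z}(\partial_\tau\bar z,\cdot)=\dd\cE(z^{(J)},\tau)-\dd\cE(z^{(J+1)},\tau),
\]
which is $O(2^{-J})$ for $|\mathrm{Im}\,\tau|\le r/2$. Thus, for real $\tau$ and some uniform $c_1>0$,
\begin{align}
\label{res}
|R|+|\partial_\tau R|\le R_0=Ce^{-c_1/v}.
\end{align}

\emph{Step 3: Stability.} Let $z(t)$ solve Eq.~(\ref{eom}). Put $\bar z=\bar z_{vt}$, $\eta=z-\bar z$, and $\delta=|\eta|$. Suppose that $\delta$ is smaller than a small fixed $\delta_*$. The curve $\bar z$ satisfies Eq.~(\ref{mod}) up to the residual, so
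\begin{align}
\label{etadot}
[\dot\eta]\le C(\delta+R_0).
\end{align}
Consider the function
\[
\cL=\cE(z,\tau)-\cE(\bar z,\tau)+B(z;\bar z,\dot{\bar z}),\qquad \dot{\bar z}=v\,\partial_\tau\bar z .
\]
It vanishes at $\eta=0$, and its linear part is $\dd\cE(\bar z)[\eta]+\Omega_{\bar z}(\eta,\dot{\bar z})=R[\eta]$. Write $\cL=R[\eta]+\cL_2(\eta,\tau)$. The Hessian of $\cE$ is coercive and that of $B$ is $O(v)$. Taylor's formula therefore gives
\[
c\delta^2\le\cL_2\le C\delta^2,\qquad |\partial_\tau\cL_2|\le C\delta^2,
\]
where the derivative is taken at fixed $\eta$. Along the solution,
\[
\dot\cL=v\left(\partial_\tau R[\eta]+\partial_\tau\cL_2\right)+\dd\cE(z)[\dot\eta]+\dd B[\dot\eta].
\]
By Eqs.~(\ref{eom}), (\ref{B}), and (\ref{etadot}), the last two terms equal
\[
\Omega_z(\dot z,\dot\eta)+\Omega_z(\dot\eta,\dot{\bar z})+O\big(v\delta(\delta+R_0)\big).
\]
The two forms add up to $\Omega_z(\dot\eta,\dot\eta)=0$. Hence $|\dot\cL|\le Cv(\delta^2+R_0^2)$. For a large enough constant $C_1$, the quantity $\cL+C_1R_0^2$ is bounded above and below by positive multiples of $\delta^2+R_0^2$. Gronwall's inequality yields
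\begin{align}
\label{gron}
\delta(t)\le C\{\delta(0)+R_0\}e^{Cvt}.
\end{align}
By continuity, the solution exists, remains in the chart (\ref{coord}), and obeys this bound as long as the right-hand side is smaller than $\delta_*$.

For $z(0)=\bar z_0$ and $n\le c/v$ with small $c$, Eqs.~(\ref{res}) and (\ref{gron}) give $\delta(nT)\le Ce^{-c_1/(2v)}$. Together with the periodicity of $\bar z$, this proves (iii). For the data of part (ii) we have $\delta(0)\le Cv$. For $t\le nT$ with $n\le c\ln(1/v)$ it follows that
\begin{align}
\label{hatdelta}
\hat\delta(t)=|z(t)-z_{vt}|\le Cve^{Cvt}.
\end{align}

\emph{Step 4: The center of mass.} Radiation contributes to $x_c$, and this contribution must be estimated separately. The continuity equation gives
\[
\dot x_c=\Pi(z,\tau)=N^{-1}(\bPsi,(-i\partial_x+A)\bPsi)=\cP+\tfrac12\langle u,\tilde Au\rangle .
\]
The function $\Pi$ has uniformly bounded derivatives. It vanishes at $z_\tau$, because a localized stationary state carries no current.

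The substitution $\bPsi\to e^{-ikx}\bPsi$ turns $\cE$ into $\cE-k\Pi+k^2/2$. For small $k$, the state $e^{ikx}\bpsi_\tau$ is therefore the critical point of $\cE-k\Pi$ that continues $z_\tau$. The $k$ derivative of its coordinates at $k=0$ is
\[
\zeta_\tau=(\dd^2\cE)^{-1}\dd\Pi\,\big|_{z_\tau}.
\]
This vector and its $\tau$ derivative are uniformly bounded, and
\[
\Pi(z,\tau)=\dd\cE(z,\tau)[\zeta_\tau]+O(\hat\delta^2).
\]
The vector $\zeta_\tau$ represents the variation $ix\bpsi_\tau$, up to a change of phase. Consequently,
\[
\Omega_{z_\tau}(\partial_\tau z_\tau,\zeta_\tau)=\frac2N\,\mathrm{Re}(\partial_\tau\bpsi_\tau,x\bpsi_\tau)=\partial_\tau x_c[\bpsi_\tau].
\]

Now differentiate $B=B(z;z_\tau,\zeta_\tau)$ along the solution. Its $\tau$ derivative at fixed $z-z_\tau$ is $O(\hat\delta)$. Equation~(\ref{mod}) gives $[\dot z]\le C\hat\delta$, since $\dd\cE(z_\tau)=0$. Using Eqs.~(\ref{B}) and (\ref{eom}), we obtain
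\[
\dot B=\Omega_z(\dot z-v\,\partial_\tau z_\tau,\zeta_\tau)+O(\hat\delta^2+v\hat\delta)
=\dot x_c-v\,\partial_\tau x_c[\bpsi_\tau]+O(\hat\delta^2+v\hat\delta).
\]
We integrate from $0$ to $nT=n\pi/v$. By (i), $x_c[\bpsi_{n\pi}]-x_c[\bpsi_0]=nm\pi$. By Eqs.~(\ref{B}) and (\ref{hatdelta}), the boundary values of $B$ and the integral of the remainder are both bounded by $Cve^{Cn}$. This proves (ii). \hfill$\square$

\end{document}
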